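\documentclass{appolb}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\trc}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}
\title{Radiative return without a radiator function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the ratio of hadronic to muonic radiative return events, initial state
radiation cancels only approximately once cuts are imposed, and the rest is
taken from an event generator. Here event weights are constructed for which
it cancels exactly. The cancellation holds to all orders in $\alpha$, with
the full electron mass dependence, for tagged and untagged photons, and for
any fully reconstructed hadronic channel without a model of its current. The
weights depend only on the detector acceptance. The condition for their
existence is given, and for meson pairs a choice attaining the
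Cram\'er--Rao bound is found. The nucleon form factors $|G_E|$ and $|G_M|$
are separated in the same way. Factorisable emission from the muons is
absorbed into the weights order by order. The charge-even non-factorisable
terms and the emission from hadrons still have to be calculated.
\end{abstract}

\section{Introduction}

The hadronic vacuum polarisation contributions to the muon anomaly $a_\mu$
and to the running of $\alpha_{QED}$ are integrals over
$\sigma(e^+e^-\to{\rm hadrons})$, and much of the input comes from the
radiative return \cite{Zerwas,Binner}. Czy\.z, Grzeli\'nska and Nowak-Kubat
\cite{CGN} describe two ways to extract this cross section. One divides the
radiative cross section either by a radiator function $H$, or by the measured
cross section of $e^+e^-\to\mu^+\mu^-\gamma$. With realistic cuts both ways
need an event generator. In \cite{CGN} the initial state radiation (ISR) is
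included at next-to-leading order (NLO).

The calculations have advanced considerably since then (see \cite{RMCL} for a
review). The NLO corrections are complete for muons \cite{NLOmu} and, within
models, for pions \cite{NLOpi}. They have been matched to a parton shower
\cite{NLOPS}, and soft photon resummation is developed in \cite{resum}. The
highest fixed order reached is the recent NNLO calculation of the initial
state corrections \cite{NNLO}. It changes fiducial cross sections by
$0.16$--$0.58\%$. Its two-loop part neglects powers of the electron mass, and
for this reason it is not applied there to untagged photons.

The muon normalisation, used by BaBar \cite{BaBar12,BaBar26} and KLOE
\cite{KLOE12}, removes most of the ISR dependence, but the acceptances still
come from a generator. BaBar finds the remaining effect very small for its
inclusive selection \cite{BaBar26}. For the different pion and muon cuts of
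KLOE it has been argued that the protection is incomplete \cite{Davier}.

This paper shows that ISR can be eliminated from the ratio altogether, in the
presence of cuts. The main result is Eq.~(\ref{main}), with the weights
(\ref{weight}). It covers the NNLO terms of \cite{NNLO} and all higher orders
of the same class, without an expansion in the electron mass. Section~3
treats form factors and Section~4 final state radiation (FSR). All results
are analytic, and no simulation was performed.

The tools have a history. The factorisation into a leptonic and a hadronic
tensor is standard \cite{KR,Nowak}, as is its Drell--Yan counterpart
\cite{DY} and the separation of Euler angles from internal hadronic variables
\cite{KM}. ATLAS fits the angular coefficients in bins to obtain $Z$ cross
sections in the full lepton phase space \cite{ATLAS}. Glazov \cite{Glazov}
removes cuts with a calculated acceptance, a procedure which Salam and Slade
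\cite{SS} note to be rigorous only for scalar decays. Unfolding angular
moments with a finite acceptance matrix is known from $B$ decays
\cite{moments}, and weights of least variance from the theory of optimal
observables \cite{optimal}. To my knowledge the following are new: the exact
hadron-to-muon identity under cuts, the condition for it to exist, its best
statistical accuracy, and its extension to FSR.

\section{Hadronic cross section to all orders in the initial state emission}

\subsection{When does the radiation cancel?}

Consider $e^+e^-\to\gamma^*(Q)+X$, $\gamma^*\to f$. Here $f$ is a muon pair
($\mu$) or an exclusive hadronic channel ($h$) whose momenta are measured. In
Sections~2 and~3 the system $f$ couples to one photon only. For muons these
are all terms of second order in the muon charge $q_\mu$, any further muons
being counted as a different species. The rest of the diagram is arbitrary
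and will be called ISR. It may contain any number of real and virtual
photons, extra pairs, vacuum polarisation and light-by-light insertions.

Let $y$ denote whatever is measured of $X$, and put $x=(Q,y)$. For an
untagged analysis $y$ is empty. Let $\phi$ denote the momenta of $f$ in the
rest frame of $Q$, reached by a fixed choice of boost. In this frame the
conserved current of $f$ has no time component, so the leptonic and hadronic
tensors reduce to Hermitian $3\times3$ matrices. The expected number of
events is
\begin{equation}
 dN_f=R_f(Q^2)\,\eps_f(x,\phi)\,\trc[\rho(x)E_f(\phi)]\,dx\,d\phi\ ,
 \qquad \int d\phi\,E_f=\one\ .
\label{fac}
\end{equation}
Here $R_f$ is the bare cross section in units of $4\pi\alpha^2/3Q^2$, and
$E_f$ is the normalised, spin-summed tensor of $f$. Its integral is
proportional to $\one$ by rotational invariance. The efficiency $\eps_f$
includes all cuts and may differ between the channels. It is assumed known,
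with the samples separated and the resolution corrected for.

The positive semidefinite matrix $\rho(x)$, which may contain
$\delta$-functions, is the leptonic tensor summed over everything unobserved.
It is the same for all $f$. It also absorbs the luminosity, the vacuum
polarisation, the beam spectrum and any common efficiency which depends on
$X$ alone. The radiator function is proportional to the integral of
$\trc\rho$ at fixed $Q^2$. In what follows $\rho$ is treated as completely
unknown.

For two particles, $\phi$ is a unit vector $n$ and
$d\phi=dn\equiv d\Omega/4\pi$. The current of a pseudoscalar pair is
proportional to $n$. The tensor of a fermion pair is proportional to
$|G_M|^2(\one-nn^T)+|G_E|^2nn^T/\tau$, where
$\tau=Q^2/4m^2=1/(1-\beta^2)$, and $G_E=G_M=1$ for muons. Hence
\begin{equation}
 E_f(n)=\one+\kappa_f\,(3nn^T-\one)\ ,
\label{E}
\end{equation}
\begin{equation}
 \kappa_\pi=\kappa_K=1\ ,\quad
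 \kappa_\mu=-\frac{\beta_\mu^2}{3-\beta_\mu^2}\ ,\quad
 \kappa_N=-\frac{|G_M|^2-|G_E|^2/\tau}{2|G_M|^2+|G_E|^2/\tau}\ .
\label{kappa}
\end{equation}

Give each recorded event a real weight $w(x,\phi)$. By (\ref{fac}) the sum of
the weights has the expectation value
\begin{equation}
 W_f=\int dx\,R_f\,\trc[\rho\,K_fw]\ ,\qquad
 (K_fw)(x)=\int d\phi\,\eps_f\,w\,E_f\ .
\label{W}
\end{equation}
The matrix $K_fw$ will be called the response. {\em The ratio of the weighted
$Q^2$ spectra equals $R_h/R_\mu$ for every $\rho$ if and only if}
\begin{equation}
 (K_hw_h)(x)=(K_\mu w_\mu)(x)\qquad\mbox{for all }x\ .
\label{crit}
\end{equation}
Sufficiency is read off from (\ref{W}). For necessity, take $\rho=ee^\dagger$
concentrated at one $x$. The difference $M$ of the two responses then obeys
$e^\dagger Me=0$ for all complex vectors $e$, so $M=0$.

Plain counting, $w=1$, satisfies (\ref{crit}) at full acceptance. In general
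it does not, even if the two channels have identical cuts. Take the cut
$|z|<c$, with $z=n_z$. Integration of (\ref{E}) gives
$K_f1=c\,[\one+\kappa_f(1-c^2)\,{\rm diag}(\frac12,\frac12,-1)]$. At fixed
$x$, with $\ell=\rho_{zz}/\trc\rho$,
\begin{equation}
 \frac{N_\pi}{N_\mu}=\frac{R_\pi}{R_\mu}\;
 \frac{2+(1-c^2)(1-3\ell)}{2+\kappa_\mu(1-c^2)(1-3\ell)}\ .
\label{count}
\end{equation}
For $\beta_\mu=1$ the logarithmic derivative with respect to $\ell$ at
$\ell=0$ is $-18(1-c^2)/(9-c^4)$, or about $-1.2$ for $c=0.65$. An error in
the predicted polarisation of the virtual photon then passes undiminished
into $R_\pi$.

\subsection{Weights for any channel and any cuts}

Write $\phi=(\xi,U)$. The variables $\xi$ fix the shape of the final state,
as the Dalitz variables do for three pions, and $U\in SO(3)$ fixes its
orientation. Then $d\phi=d\xi\,dU$, with $dU$ the normalised invariant
measure. Since the current is a vector,
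\begin{equation}
 E_f(\xi,U)=U\,E_f(\xi)\,U^T\ .
\label{rot}
\end{equation}
All hadronic dynamics is contained in $E_f(\xi)$. As functions of $U$, the
entries of (\ref{rot}) are combinations of the Wigner functions with
$J=0,1,2$. Let $p_0=1,p_1,\dots,p_{34}$ be a real orthonormal basis of this
space. For two particles there is no $\xi$, and the six spherical harmonics
with $J=0,2$ suffice.

Choose a bounded function $g(x)\ge0$, {\em the same for both channels}. It
defines the selection in $Q$ and $y$, for instance a window in the missing
mass or a photon tag. For each channel choose also a function
$\eta_f(x,\phi)$ with $0\le\eta_f\le\eps_f\le1$. One may take
$\eta_f=\eps_f$; the freedom is used later. The only assumption is that every
shape can be seen in some orientations:
\begin{equation}
 \int dU\,\eta_f(x,\xi,U)\ge a>0
\label{cond}
\end{equation}
for all $x$ with $g(x)\ne0$ and almost all $\xi$. Define
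\begin{equation}
 G_{jk}(x,\xi)=\int dU\,\eta_f\,p_j\,p_k\ ,\qquad
 w_f=g\,\frac{\eta_f}{\eps_f}\sum_k (G^{-1})_{0k}\,p_k(U)\ .
\label{weight}
\end{equation}
{\em Under the condition (\ref{cond}) these weights exist and are bounded.
For every $\rho$ and every hadronic current they give}
\begin{equation}
 W_f=\int dx\,g(x)\,R_f(Q^2)\,\trc\rho(x)\ ,\qquad
 R_h(Q^2)=R_\mu(Q^2)\,\frac{dW_h/dQ^2}{dW_\mu/dQ^2}\ .
\label{main}
\end{equation}

To see that $G^{-1}$ is bounded, take $p=\sum c_kp_k$ with $\sum c_k^2=1$.
Let $m(p)$ be the infimum of $\int dU\,\eta\,p^2$ over all $\eta$ with
$0\le\eta\le1$ and $\int dU\,\eta\ge a$. The function $p$ is real analytic
and not identically zero on a connected manifold, so its zeros have measure
zero. For some $\delta>0$ the set $|p|<\delta$ therefore has measure below
$a/2$, which gives $m(p)\ge a\delta^2/2$. Moreover
$|m(p)-m(p')|\le\sup|p^2-p'^2|$, so $m$ is continuous. It thus has a positive
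minimum on the sphere $\sum c_k^2=1$. This minimum depends only on $a$ and
bounds all eigenvalues of $G$ from below.

Next, the definition (\ref{weight}) gives
\begin{equation}
 \int dU\,\eps_fw_f\,p_j=g\sum_k(G^{-1})_{0k}G_{kj}=g\,\delta_{0j}
 =g\int dU\,p_j\ .
\end{equation}
On the entries of (\ref{rot}) the weighted integral over the acceptance is
therefore $g$ times the average over all orientations. By Schur's lemma,
\begin{equation}
 \int dU\,\eps_fw_f\,E_f(\xi,U)=g\int dU\,UE_f(\xi)U^T
 =\frac g3\,\trc E_f(\xi)\,\one\ .
\label{schur}
\end{equation}
The normalisation in (\ref{fac}) means $\int d\xi\,\trc E_f(\xi)=3$. Hence
$K_fw_f=g\one$ in both channels, and (\ref{W}) turns into (\ref{main}).

The assumption cannot be weakened, apart from the uniformity of $a$. If no
muon pair is accepted at some $x$, both sides of (\ref{crit}) must vanish
there. Suppose instead that a set of hadronic shapes of positive measure is
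never accepted at $x$. Changing the current on this set changes $R_h$ and
leaves $R_hK_hw_h$ unchanged. So (\ref{crit}) can hold for all currents only
if the common response vanishes at $x$.

The weights are evaluated event by event, and no binning in $x$ is needed.
The matrix $G$ is found by rotating the observed system in its rest frame and
applying the detector acceptance. Neither a radiative matrix element nor a
hadronic model enters. In particular, the acceptance for $\pi^+\pi^-\pi^0$ or
four pions no longer depends on the resonance structure assumed for them.

\subsection{A closed form}

A cut $E_\pm>E_{\rm min}$ on the laboratory energies of a pair is exactly of
the type $|z|<c$. With the $z$ axis along $\vec Q$ and $v=|\vec Q|/Q^0$ one
has $E_\pm=\frac12Q^0(1\pm v\beta_fz)$, so that
$c=\min\{1,(1-2E_{\rm min}/Q^0)/v\beta_f\}$. If this is the only restriction,
(\ref{weight}) becomes
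\begin{equation}
 w_f=\frac gc\,\Big[1+d\,P_2(z/c)\Big]\ ,\qquad d=\frac{5(1-c^2)}{2c^2}\ ,
\label{band}
\end{equation}
where $P_2$ is the Legendre polynomial. Indeed
$\frac12\int_{-c}^c w_f\,dz=g$ and
$\frac12\int_{-c}^c w_fz^2dz=gc^2(\frac13+\frac{2d}{15})=g/3$. By azimuthal
symmetry these two relations give $K_fw_f=g\one$ for every $\kappa_f$. The
value of $c$ may depend on $Q$ and on the channel.

For $c>1/\sqrt3$ an additional cut can replace the angular weight. Keep only
\begin{equation}
 b<|z|<c\ ,\qquad b=\tfrac12\big(\sqrt{4-3c^2}-c\big)\ ,
\end{equation}
with the weight $g/(c-b)$. The mean of $z^2$ over this range is
$(b^2+bc+c^2)/3=1/3$, so the response is again $g\one$. This is the magic
angle condition familiar from photoelectron spectroscopy.

The threshold is sharp. {\em If pions and muons are both confined to
$|z|<1/\sqrt3$, no cuts and no non-negative weights make the cancellation
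exact.} The $zz$ entry of the traceless part of $K_fw$ is
$\kappa_f\int dn\,\eps_fw\,(3z^2-1)$. For non-vanishing $w\ge0$ it is
negative for pions and positive for muons, which contradicts (\ref{crit}).
Weights of both signs, as in (\ref{band}), are then unavoidable.

\subsection{Statistical accuracy}

Weighting multiplies the relative variance of a Poisson sample by
$F=\overline{w^2}/\overline{w}^{\,2}$. A distribution $1+\lambda z^2$ on
$|z|<c$ is proportional to $1+tP_2(z/c)$, with
$t=2\lambda c^2/(3+\lambda c^2)$. The averages of $P_2^2$ and $P_2^3$ are
$1/5$ and $2/35$, so at fixed $x$ the weight (\ref{band}) gives
\begin{equation}
 F=\frac{1+d^2/5+2dt/5+2d^2t/35}{(1+dt/5)^2}\ .
\label{F}
\end{equation}
For $\ell=0$ and $\beta_\mu=1$ this formula yields
\begin{center}
\begin{tabular}{l|ccc}
 & $c=0.9$ & $c=0.8$ & $c=0.65$\\ \hline
 pions ($\lambda=-1$) & 1.06 & 1.43 & 4.4\\
 muons ($\lambda=+1$) & 1.07 & 1.35 & 2.8
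\end{tabular}
\end{center}
The cost is small for a wide acceptance and grows quickly for a narrow one.

For pion or kaon pairs it can be reduced, because (\ref{crit}) allows any
common response $T(x)$ and not only $g\one$. The matrices (\ref{E}) are real,
so only the real part of $\rho$ matters. It is assumed positive definite in
this subsection. On the six-dimensional space of real symmetric matrices put
$\langle A,B\rangle=\trc AB$, and define
\begin{equation}
 J_fB=\int dn\,\eta_f\,E_f\,\langle E_f,B\rangle\ ,\qquad
 S_fT=\frac{\eta_f}{\eps_f}\,\langle E_f(n),J_f^{-1}T\rangle\ .
\label{S}
\end{equation}
The map $J_f$ is invertible for $\kappa_f\ne0$. Indeed,
$\langle B,J_fB\rangle=0$ makes the quadratic form
$\langle E_f,B\rangle=n^T[(1-\kappa_f)(\trc B)\one+3\kappa_fB]\,n$ vanish on
a set of positive measure. The matrix in brackets is then zero. Its trace is
$3\trc B$, so $B=0$. It follows from (\ref{S}) that
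\begin{equation}
 K_fS_fT=T\ ,
\label{inv}
\end{equation}
so the weight $S_fT$ has any prescribed response $T$.

Now take $\eta_f\propto\eps_f/\langle E_f,\rho\rangle$. The normalisation of
$\eta_f$ drops out of $S_f$, and $J_f$ is proportional to
\begin{equation}
 I_fB=R_f\int dn\,\eps_f\,
 \frac{E_f\,\langle E_f,B\rangle}{\langle E_f,\rho\rangle}\ .
\end{equation}
Put $C=I_h^{-1}+I_\mu^{-1}$. {\em In a narrow $Q^2$ bin the weights
$w_f=S_fC^{-1}\rho$ give, for large samples,}
\begin{equation}
 \Big(\frac{\delta R_h}{R_h}\Big)^2=
 \Big[\int dx\,\langle\rho,C^{-1}\rho\rangle\Big]^{-1}\ ,
\label{CR}
\end{equation}
{\em and this is the Cram\'er--Rao bound for unknown $\rho$.}

The variance of a weighted sum is
$R_f\int dx\,dn\,\eps_f\langle E_f,\rho\rangle w^2$. For $w=S_fT$ it equals
$R_f^2\int dx\,\langle T,I_f^{-1}T\rangle$. The two samples are independent,
so the ratio has the relative variance
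$\int dx\,\langle T,CT\rangle/(\int dx\,\langle T,\rho\rangle)^2$. For
$T=C^{-1}\rho$ this is (\ref{CR}). On the other hand, at each $x$ the Fisher
matrix of (\ref{fac}) for the parameters $(\ln R_h,\rho)$ has the diagonal
blocks $\langle\rho,I_h\rho\rangle$ and $I_h+I_\mu$, and the mixed block
$I_h\rho$. Eliminating $\rho$ leaves the information
\begin{equation}
 \langle\rho,[I_h-I_h(I_h+I_\mu)^{-1}I_h]\rho\rangle
 =\langle\rho,C^{-1}\rho\rangle\ ,
\end{equation}
and integration over $x$ gives the bound (\ref{CR}).

At full acceptance $I_f\rho=R_f\one$, and (\ref{CR}) reduces to
$1/N_h+1/N_\mu$. In practice the weights are built from estimates of $\rho$
and $R_h$. A poor estimate increases the variance but does not spoil the
cancellation, since (\ref{inv}) holds for any admissible $\eta_f$ and any
$T$.

\section{Beyond the cross section -- form factors and hadronic dynamics}

Equation (\ref{schur}) holds at fixed $\xi$. The weighted distribution in
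$\xi$, normalised to the muons, is therefore $dR_h/d\xi$. Dalitz plots and
invariant mass spectra are obtained in this way free of ISR and of the cuts.

The separation of the nucleon form factors proposed in \cite{Nowak} and
reviewed in \cite{CGN} fits angular distributions calculated from the
leptonic tensor. That tensor can be eliminated here as well. Choose a
traceless real symmetric matrix $B(x)$. Let $u_f$ be the weight (\ref{S}) for
$T=gB$, computed with the efficiency of channel $f$ but with $\kappa=1$. Then
(\ref{inv}) reads $\int dn\,\eps_fu_f\,3nn^T=gB$, and its trace gives
$\int dn\,\eps_fu_f=0$. With the true tensor (\ref{E}) one finds
$K_fu_f=\kappa_fgB$. The expected sum of these weights is
\begin{equation}
 V_f=\int dx\,g\,\kappa_fR_f\,\trc[\rho B]\ .
\label{V}
\end{equation}
The matrix $B$ only has to keep this integral away from zero. A natural
choice is the traceless part of the lowest order tensor of \cite{Nowak}.

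In a narrow $Q^2$ bin $V_N/V_\mu=\kappa_NR_N/\kappa_\mu R_\mu$ and
$W_N/W_\mu=R_N/R_\mu$. Insert (\ref{kappa}) together with
$R_N=\frac12\beta_N(2|G_M|^2+|G_E|^2/\tau)$ and
$R_\mu=\frac12\beta_\mu(3-\beta_\mu^2)$. Solving the two equations gives
\begin{align}
 |G_M|^2&=\frac{\beta_\mu}{3\beta_N}
 \Big[(3-\beta_\mu^2)\frac{W_N}{W_\mu}+\beta_\mu^2\frac{V_N}{V_\mu}\Big]\ ,
 \nonumber\\
 |G_E|^2&=\frac{\tau\beta_\mu}{3\beta_N}
 \Big[(3-\beta_\mu^2)\frac{W_N}{W_\mu}-2\beta_\mu^2\frac{V_N}{V_\mu}\Big]\ ,
\label{GEGM}
\end{align}
with $\tau=Q^2/4m_N^2$. Both moduli follow from four weighted sums, to all
orders in ISR and without a fit. For pions $\kappa$ is known, and the same
equations give the relation
\begin{equation}
 \frac{V_\pi\,W_\mu}{V_\mu\,W_\pi}=-\frac{3-\beta_\mu^2}{\beta_\mu^2}\ .
\end{equation}
It contains neither the pion form factor nor ISR, so it tests the
efficiencies and the corrections discussed next.

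\section{Further radiative corrections to the muon normalisation}

\subsection{Final state emission}

Emission from the muons is large, and initial state corrections alone do not
describe $e^+e^-\to\mu^+\mu^-\gamma$ well \cite{NNLO}. If FSR is subtracted
with a generator, the calculated ISR comes back through the subtraction. This
can be avoided.

Call a contribution factorisable if the final state system is attached to the
rest by one virtual photon in the amplitude and one in its conjugate, and by
no other real or virtual line. Such contributions have the form (\ref{fac})
with the same $\rho$. Now $\phi$ includes the particles radiated in the decay
of $\gamma^*$, and $R_\mu$ is the inclusive QED value. The momentum $Q$ is no
longer observable. A weight depends on the muon momenta $q_1,q_2$ and on the
detected photons, whatever their origin. The weight $ST$ of (\ref{S}), with
the index $\mu$ dropped, is understood in this sense, with $q_1+q_2$ in place
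of $Q$. Equation (\ref{W}) remains valid. The response is a function of the
true $Q$ and of the detected part $y$ of the ISR, and
\begin{equation}
 {\rm Re}\,K=K_0+K'\ ,\qquad K'=\alpha K_1+\alpha^2K_2+\dots
\end{equation}
Here $K_0$ is the operator of Section~2. The $K_r$ are fixed by the decay
$\gamma^*\to\mu^+\mu^-+\dots$ and by the detector. They know nothing about
the beams.

Let $g$ vanish near the muon threshold. Let $D$ consist of the support of $g$
and of all kinematically allowed points from which an event can migrate into
it by FSR. Assume (\ref{cond}) for muons on all of $D$. In practice this
means that muon pairs must be recorded up to $Q^2=s$, including those without
a tagged photon. {\em Then, as a power series in $\alpha$, the weight}
\begin{equation}
 w_\mu=S\sum_{r\ge0}(-K'S)^r\,g\one
 =S\big[1-\alpha K_1S+\alpha^2(K_1SK_1S-K_2S)+\dots\big]g\one
\label{series}
\end{equation}
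{\em satisfies ${\rm Re}\,Kw_\mu=g\one$.}

If $T$ is real, symmetric and supported in $D$, then so is $K'ST$. This holds
because a point which can migrate into $D$ belongs to $D$ itself. Hence $S$
can be applied at every step. Only finitely many terms contribute at each
order. Since $K_0S=1$ by (\ref{inv}),
\begin{equation}
 (K_0+K')\,w_\mu=(1+K'S)\sum_{r\ge0}(-K'S)^r\,g\one=g\one\ .
\end{equation}

With an infrared regulator this is an algebraic identity. To remove the
regulator, take $g$ and $\eta_\mu$ smooth and insensitive to soft photons. In
$K_1$ the real emission is $dk^0/k^0$ times a smooth function, and the
infrared singular virtual term subtracts the value of this function at
$k^0=0$. The difference is integrable and depends smoothly on $Q$. For the
higher $K_r$ I rely, as fixed order calculations do, on the cancellation of
soft divergences for such observables with massive fermions \cite{YFS}.
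Convergence of the series is not claimed.

Truncate (\ref{series}) after the order $\alpha^N$. The real part of the
response then differs from $g\one$ by ${\cal O}(\alpha^{N+1})$. The
factorisable terms up to $q_\mu^{2N+2}$ are thus accounted for {\em to all
orders in the electron charge $q_e$}. The non-radiative part of $\rho$ is
larger than the signal by one power of $1/\alpha$, so the relative truncation
error is ${\cal O}(\alpha^N)$. Taking $N=2$ requires only the NNLO decay of
the virtual photon, which is known from $e^+e^-\to\mu^+\mu^-$ \cite{RMCL}. It
then covers the factorisable NNLO terms $q_e^6q_\mu^4$ and $q_e^4q_\mu^6$ of
the radiative process, in addition to the terms $q_e^8q_\mu^2$ calculated in
\cite{NNLO}.

One factorisable term is left, the product of ${\rm Im}\,\rho$ and
${\rm Im}\,Kw_\mu$. It cannot be removed with $S$, because (\ref{E}) is real.
For unpolarised beams it is of high order. Tensors without radiated particles
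are, by parity, combinations of $\one$ and one matrix $nn^T$, and hence real.
Spin-summed tree level tensors are traces without $\gamma_5$ and are real as
well. Each imaginary part therefore needs one emission and one loop. The
product is of order $\alpha^4$ relative to the non-radiative cross section,
that is $\alpha^3$ relative to the signal.

\subsection{Interference, box and pentabox contributions}

Reversing the sign of $q_\mu$ is equivalent to exchanging $\mu^+$ and
$\mu^-$. All terms odd in $q_\mu$ are therefore odd under
$q_1\leftrightarrow q_2$, and they drop out at every order if $\eps_\mu w_\mu$
is symmetric. By (\ref{S}) this is the case whenever $\eta_\mu$ is symmetric.
That can be arranged even for a charge asymmetric detector, by choosing
$\eta_\mu\le\min\{\eps_\mu(n),\eps_\mu(-n)\}$, provided (\ref{cond}) still
holds.

The same is true for hadrons, by the charge conjugation invariance of the
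strong interaction, with conjugate channels added. The sum in (\ref{weight})
is the unique combination $P$ of the $p_k$ with
$\int dU\,\eta_fP\,p_j=\int dU\,p_j$ for all $j$. Exchanging particles and
antiparticles acts as $(\xi,U)\to(\xi',UU_0)$, with $U_0$ depending only on
$\xi$. This preserves $dU$ and the span of the $p_k$. So $P$ is symmetric if
$\eta_f$ is.

What survives for muons is non-factorisable and even in $q_\mu$. It starts
with $q_e^4q_\mu^4$, at relative order $\alpha$. At this order it has two
parts. One is the interference of the box and pentabox diagrams discussed in
\cite{CGN} with the Born amplitude for emission from the other fermion line.
The other consists of the terms in which two real photons both connect the
electron and muon lines. Both are contained in the calculation of
\cite{NLOmu}.

Let $\Delta_\mu$ be the weighted sum of the surviving non-factorisable terms
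and of the two remainders identified in Section~4.1. Let $\Delta_h$ be the
weighted sum of all charge-even terms in which the hadrons couple to more
than one photon, less the inclusive FSR correction counted in $R_h$. For a
narrow bin the complete relation is
\begin{equation}
 R_h=R_\mu\,\frac{W_h-\Delta_h}{W_\mu-\Delta_\mu}\ .
\label{final}
\end{equation}
A generator is needed only for $\Delta_\mu$ and $\Delta_h$. The latter
depends on a model of the photon--hadron interaction \cite{NLOpi}, as it does
in every existing analysis. I have not evaluated either of them for a
particular detector.

\section{Summary}

With the weights (\ref{weight}), initial state radiation cancels exactly in
the hadron-to-muon ratio. This holds for any fully reconstructed channel and
for any cuts obeying (\ref{cond}), a condition which is essentially
necessary. A correction which was calculated at NLO at the time of
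\cite{CGN}, and is known today at NNLO for tagged photons, is thereby removed
from the ratio at all orders. The same holds for the nucleon form factors,
Eq.~(\ref{GEGM}). The series (\ref{series}) extends the cancellation to
factorisable emission from the muons. The price is statistical, and for meson
pairs its least value is (\ref{CR}). Detector effects, hadronic final state
emission and the charge-even non-factorisable terms are not removed, and
their size has to be determined for each experiment.

\end{document}
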